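\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\mor}{\operatorname{Mor}}

\begin{document}

\title{Finite equivalence relations and characteristic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

If a finite group acts on a ring, then every element $a$ is a root of
$\prod_g\bigl(T-g(a)\bigr)$, and the existence of the quotient follows
quickly. Can one argue in the same way for a finite equivalence relation
$R\rightrightarrows X$? The natural candidate is the polynomial whose value
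at a point $x$ is
$$
\prod_{y\sim x}\bigl(T-a(y)\bigr).
$$
However, the size of the equivalence classes jumps, and the coefficients are
at best regular outside a closed subset $Z$. In characteristic 0 the quotient
may indeed fail to exist \cite[Sec.2]{kol12}.

Koll\'ar proved that it does exist in positive characteristic
\cite[Thm.6]{kol12}. He normalizes $X$, isolates the top dimensional part of
$R$ using Chevalley's openness criterion, and divides by it using Deligne's
theorem on finite group quotients. He then pinches the result by Artin's
theorem, and returns to $X$ by factoring the Frobenius through a universal
homeomorphism. Witaszek's extension to mixed characteristic \cite{wit} is
also built on push-outs.

We give a proof that needs none of these steps. Suppose that $a$ is already
invariant on $Z$, and replace it by a high Frobenius power. Then the above
polynomial extends across $Z$, with value $\bigl(T-a(x)\bigr)^m$ there.
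Noetherian induction now settles the affine case. The same result, applied
to a strict henselization, produces the \'etale charts that are needed in
general.

\section{Definitions and the main theorem}

Throughout, $K$ is an arbitrary algebraically closed field, geometric points
are $K$-points, and $q$ is a power of the prime $p$. Algebraic spaces need
not be reduced or separated.

\begin{defn}[Equivalence relations]\label{rel.defn}
Let $s,t:R\rightrightarrows X$ be finite morphisms of algebraic spaces over
a scheme $S$. We call $R$ a {\it pointwise equivalence relation} if
\begin{enumerate}
\item for every $K$, the map $R(K)\to X(K)\times X(K)$ is injective and its
image is an equivalence relation, denoted by $\sim$.
\end{enumerate}
It is a {\it finite, set theoretic equivalence relation} if, in addition,
\begin{enumerate}\setcounter{enumi}{1}
\item there are a finite surjection
$(r_{12},r_{23}):Q\to R\times_{t,X,s}R$ and a morphism $r_{13}:Q\to R$ such
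that $sr_{13}=sr_{12}$ and $tr_{13}=tr_{23}$.
\end{enumerate}
This includes the relations of \cite[Defn.2]{kol12}, whose transitivity
axiom is (2) with $Q=\red(R\times_XR)$. If $X$ is separated over $S$, then
(2) follows from (1): take for $Q$ the pull-back of the finite morphism
$R\to X\times_SX$ to $R\times_XR$.

A morphism or function $f$ on $X$ is {\it invariant} if $fs=ft$. A subset
$F\subset X$ is {\it invariant} if $s^{-1}F=t^{-1}F$. For any $F$, the
geometric points of $[F]:=t(s^{-1}F)$ are those equivalent to a geometric
point of $F$. Thus $[F]$ is the smallest invariant set containing $F$. If
$F$ is closed or finite, then so is $[F]$.
\end{defn}

\begin{defn}[Quotients]\label{quot.defn}
Let $\pi:X\to Y$ be a finite, invariant morphism that identifies $Y(K)$ with
$X(K)/{\sim}$ for every $K$. It is a {\it geometric quotient} if every
invariant morphism from $X$ to an algebraic space factors uniquely through
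$\pi$ \cite[Defn.4]{kol12}. We call it a {\it ringed quotient} if
$$
\OO_Y=\ker\Bigl[\pi_*\OO_X\stackrel{t^*-s^*}{\longrightarrow}
(\pi s)_*\OO_R\Bigr].
$$
Being a ringed quotient is preserved by flat base change on $Y$, and can be
checked on an \'etale cover of $Y$. Ringed quotients are geometric by
(\ref{descent.lem}).
\end{defn}

Call an affine $S$-scheme {\it standard} if its ring is a localization of a
finitely generated $k$-algebra, for some open $\spec k\subset S$. An
algebraic space essentially of finite type over $S$ has an \'etale cover by
standard affine schemes, and this is all that we use of that assumption.

\begin{thm}[Koll\'ar]\label{main.thm}
Every finite, set theoretic equivalence relation on an algebraic space
essentially of finite type over a Noetherian $\FF_p$-scheme $S$ has a
geometric quotient.
\end{thm}

Section \ref{affine.sec} treats affine schemes. The charts are constructed
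in Section \ref{chart.sec} and their quotients are glued in Section
\ref{glue.sec}.

\begin{say}[Earlier work]
Characteristic polynomials were used by E.~Noether for finite groups and by
Grothendieck for finite flat groupoids \cite[V.4.1]{sga3}. For nonflat
finite groupoids, norms are used to get almost invariant functions in
\cite[More on Groupoid Schemes]{stacks}. The induction on closed invariant
subsets is taken from \cite{kol12}, and extending functions after a
Frobenius power is a theme of \cite{kol97, keel, kol12}. The idea of passing
to equivariant \'etale charts is Deligne's \cite[p.183]{knu}; it was
developed in \cite{kol97, km, rydh}. Section \ref{glue.sec} adapts the usual
formal part of that method, compare \cite[Sec.3]{rydh} and
\cite[VIII.9.4]{sga4}. What seems to be new are the proofs of
(\ref{integral.prop}) and (\ref{chart.prop}).
\end{say}

\begin{say}[Facts about the \'etale topology]\label{facts}
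For a geometric point $x$ of $X$, let $X_{(x)}$ be the spectrum of the
strict henselization, with its base point. It is the limit of the affine
\'etale neighborhoods of $x$, and it is Noetherian if $X$ is locally
Noetherian. We use the following textbook results.
\begin{enumerate}
\item A morphism $Z_{(z)}\to X$ that sends the base point to $x$ has a unique
base point preserving lift to $X_{(x)}$. If $Z\to X$ is finite, then
$Z\times_XX_{(x)}=\coprod_{z\mapsto x}Z_{(z)}$ \cite[IV.18.8]{ega}.
\item Let $\Lambda$ be a henselian local ring and $D$ a localization of a
finitely generated $\Lambda$-algebra. Assume that the closed fiber of $D$ is
finite over the residue field. Then the local ring of $D$ at any point of
this fiber is finite over $\Lambda$ and is a direct factor of $D$. (Apply
\cite[IV.18.5.11]{ega} to the finitely generated algebra, then localize.)
\item For a filtered inverse system of affine schemes $U_\alpha$ over $B$,
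and $V\to B$ locally of finite presentation,
$\mor_B(\varprojlim U_\alpha,V)=\varinjlim\mor_B(U_\alpha,V)$
\cite[Tag 04AK]{stacks}.
\item Algebraic spaces $U$ \'etale over $X$ are the same as sheaves of sets
on the small \'etale site \cite[V.1]{milne}. The stalk at $x$ is the set
$U_x$ of geometric points over $x$, and isomorphisms are detected on stalks.
If $g$ is finite, then $(g_*U)_y=\prod_{x\mapsto y}U_x$
\cite[VIII.5.5]{sga4}.
\end{enumerate}
\end{say}

\section{The affine case}\label{affine.sec}

The characteristic enters only through the next result.

\begin{prop}\label{integral.prop}
Let $A$ be a Noetherian $\FF_p$-algebra and $R$ a pointwise equivalence
relation on $X=\spec A$. Then $A$ is integral over the ring $A^R$ of
invariant functions.
\end{prop}

Proof. For a closed invariant subset $Z$, consider the subring
$$
A_Z:=\{a\in A: a(x)=a(y)\mbox{ for all geometric points $x\sim y$ of $Z$}\}.
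$$
Thus $A_\emptyset=A$. If $a\in A_X$ then $t^*a-s^*a$ is nilpotent, so
$a^q\in A^R$ for $q\gg 1$. Since $X$ is Noetherian, it is enough to show
that every nonempty closed invariant $X'$ contains a closed invariant
$Z\neq X'$ such that $A_Z$ is integral over $A_{X'}$. Both rings contain the
radical ideal of $X'$. Passing to $\red s^{-1}X'\rightrightarrows\red X'$,
we may assume that $X'=X$ is reduced. Write $R=\spec B$, and view $B$ as an
$A$-algebra via $s^*$.
\medskip

{\it Step 1. The choice of $Z$.} Fix a nonempty finite invariant subset of
$X$, and a longest chain of proper specializations
$x_0\rightsquigarrow\cdots\rightsquigarrow x_l$ that ends in it. If
$r\in s^{-1}(x_0)$, then by going-up the chain lifts to one starting at $r$.
The finite map $t$ takes this to a chain of the same length, which starts at
$t(r)$ and ends in our subset. By maximality $t(r)$ is a generic point. So
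$[x_0]$ consists of generic points of $X$.

For $y\in[x_0]$ the local ring $A_y$ is a field; let $K$ be its algebraic
closure. Then $B\otimes_AK$ is a product of $m$ Artin local $K$-algebras.
Here $m$ is the size of the class of a geometric point over $x_0$, so it is
independent of $y$. For $q\gg1$, the $q$th powers in this product span the
subalgebra $K^m$. Fix a $q$ that works for all $y\in[x_0]$ and set
$$
E:=A[b^q:b\in B]\subset B.
$$
The finite $A$-algebra $E$ is then \'etale of degree $m$ outside a closed set
$F$ disjoint from $[x_0]$. Also, $R\to\spec E$ is bijective on geometric
points. Put $Z:=[F]$ and $U:=X\setminus Z$, and let $I$ be the ideal of $Z$.
Note that $x_0\in U$.
\medskip

{\it Step 2. The polynomial.} Let $e_1,\dots,e_n$ generate $E$ as an
$A$-module. Over $U$, multiplication by $\sum u_je_j$ has characteristic
polynomial
$$
T^m+c_1(u)T^{m-1}+\cdots+c_m(u),
$$
where $c_i\in\OO(U)[u_1,\dots,u_n]$ is homogeneous of degree $i$. Every
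element of the cokernel of $A\to\OO(U)$ is killed by a power of $I$. Hence
there is an $N$ such that $I^N$ multiplies all the coefficients of the $c_i$
into the image of $I$. Taking $u_j\in I^N$, we see that the characteristic
polynomial of any element of $I^NE$ extends to a monic $D\in A[T]$ with
$D\equiv T^m \bmod I$.

Now let $a\in A_Z$ and $\delta:=t^*a-s^*a$. Then $\delta^q\in E$ vanishes at
every point over $Z$, so all high Frobenius powers of $\delta$ lie in
$I^NE$. Replacing $a$ by $a^p$ replaces $\delta$ by $\delta^p$, and it is
enough to prove that a power of $a$ is integral. So we may assume that
$\delta\in I^NE$. Let $D$ extend its characteristic polynomial as above, and
set $P(T):=D(T-a)$. At a geometric point $x$ of $U$, the roots of $D$ are
the $a(y)-a(x)$ for $y\sim x$. Thus $P$ specializes to
$$
\prod_{y\sim x}\bigl(T-a(y)\bigr)\quad\mbox{if $x\in U$,}\qquad
\bigl(T-a(x)\bigr)^m\quad\mbox{if $x\in Z$.}
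$$
Both expressions depend only on the class of $x$, the second one because
$a\in A_Z$. Both vanish at $T=a(x)$. Hence $P\in A_X[T]$ and, since $A$ is
reduced, $P(a)=0$.\qed

\begin{exmp}
As in \cite[Exmp.10]{kol12}, let $X$ be the disjoint union of the spectra of
$k[u,v^2,v^3]$ and $k[u+v,v^2,v^3]$, where $k$ is a field. Identify the two
images of each point of the $(u,v)$-plane. The function $a=(u,u+v)$ is
invariant on $Z=(v=0)$. Off $Z$ its polynomial is $(T-u)(T-u-v)$, which
extends to neither component. In characteristic $p$ the polynomial of $a^p$
is $(T-u^p)(T-u^p-v^p)$. It extends to both, and equals $(T-u^p)^2$ on $Z$.
\end{exmp}

\begin{cor}\label{affine.cor}
Let $S$ be a Noetherian $\FF_p$-scheme and $R$ a pointwise equivalence
relation on a standard affine $S$-scheme $X=\spec A$. Then
$X\to Y:=\spec A^R$ is a ringed quotient.
\end{cor}

Proof. Let $A$ be a localization of $k[a_1,\dots,a_n]$; note that $k$ maps
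to $A^R$. If $u$ is a unit of $A$, then an integral equation for $u^{-1}$
shows that $u^{-1}\in A^R[u]$. So $A=A^R[a_1,\dots,a_n]$, which is finite
over $A^R$.

For the fibers we count idempotents, as in \cite[Lem.17]{kol12}. Let
$y\in Y(K)$. By flatness, the invariant functions on
$X\times_YY_{(y)}=\coprod_{x\mapsto y}X_{(x)}$ form the local ring
$\OO(Y_{(y)})$. The maps $s,t$ send a component $R_{(r)}$ of
$R\times_YY_{(y)}$ to $X_{(s(r))}$ and $X_{(t(r))}$. So the classes over $y$
give nonzero, orthogonal, invariant idempotents with sum 1. Hence there is
exactly one class.\qed

\section{Equivariant charts}\label{chart.sec}

\begin{defn}\label{equiv.defn}
Let $R$ be a pointwise equivalence relation on $X$. An {\it equivariant
$X$-space} is a morphism $U\to X$ together with an $R$-isomorphism
$\theta:s^*U\to t^*U$, such that the induced bijections
$\theta_{xy}:U_x\to U_y$ satisfy $\theta_{xz}=\theta_{yz}\theta_{xy}$ for
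all geometric points $x\sim y\sim z$. If $Q$ is as in (\ref{rel.defn}.2),
then this condition follows from the identity
$$
r_{13}^*\theta=r_{23}^*\theta\circ r_{12}^*\theta.
\eqno{(\ref{equiv.defn}.1)}
$$
The projections of $s^*U\cong t^*U$ to $U$ are finite, and they define a
pointwise equivalence relation $R_U:=s^*U\rightrightarrows U$. Each of its
classes maps bijectively onto a class in $X(K)$.
\end{defn}

\begin{prop}\label{chart.prop}
Let $R\rightrightarrows X$ be as in (\ref{main.thm}). Every geometric point
of $X$ is in the image of an equivariant \'etale $X$-space which is a
standard affine scheme.
\end{prop}

Proof. Let $\xi=\{x_1,\dots,x_m\}$ be the class of the point, and set
$\tilde X:=\coprod_iX_{(x_i)}$.
\medskip

{\it Step 1. $\tilde X$ is equivariant.} Since $s^{-1}\xi=t^{-1}\xi$ in
$R(K)$, (\ref{facts}.1) gives an isomorphism
$$
\tilde\theta:\ s^*\tilde X=\coprod_{r\in s^{-1}\xi}R_{(r)}=t^*\tilde X.
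$$
Likewise, the pull-backs of $\tilde X$ by the three finite maps $Q\to X$ are
the same disjoint union of schemes $Q_{(z)}$. The two sides of
(\ref{equiv.defn}.1) are $Q$-morphisms that preserve the base points, so
they agree. By (\ref{integral.prop}), the Noetherian ring $\OO(\tilde X)$ is
integral over its invariants.
\medskip

{\it Step 2. Invariant coordinates.} The scheme $\tilde X$ is the limit of
the schemes $W=\coprod W_i$, where $W_i$ is an affine \'etale neighborhood
of $x_i$. The $x_i$ have the same image in $S$, so one of these schemes, say
$W^0$, is standard. Write its ring as a localization of $k[a_1,\dots,a_n]$.
On $\tilde X$, each $a_j$ satisfies a monic equation with invariant
coefficients. Choose $W\to W^0$ such that the coefficients are defined on
$W$ and the equations hold there. The coefficients give a morphism
$W\to M:={\mathbb A}^d_k$.

The composite $\tilde X\to M$ is invariant, so it sends all the base points
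to one point $\tau$. By (\ref{facts}.1) it lifts to
$\tilde X\to\tilde M:=M_{(\tau)}$. The lift is again invariant, by the
uniqueness in (\ref{facts}.1) applied to each $R_{(r)}$. We claim that
$$
\tilde X\to W\times_M\tilde M\quad\mbox{is an open and closed embedding.}
\eqno{(\ref{chart.prop}.1)}
$$

Indeed, let $\kappa$ be the residue field of $\tilde M$ and $C$ the ring of
the closed fiber of $W\times_M\tilde M$. The $a_j$ are integral over
$\kappa$ in $C$, so the image of $\OO(W^0)\otimes_k\kappa$ in $C$ is finite
over $\kappa$. Since $W\to W^0$ is \'etale, $C$ is unramified and of finite
type over this image. Hence $C$ is finite over $\kappa$. As $\kappa$ is
separably closed, the $m$ base points give distinct points of $\spec C$. By
(\ref{facts}.2), the local rings of $W\times_M\tilde M$ at these points are
direct factors, finite over $\tilde M$. They are thus strictly henselian,
and they are direct limits of \'etale $\OO(W)$-algebras. So they are the
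rings $\OO(X_{(x_i)})$, proving the claim.
\medskip

{\it Step 3. Spreading out.} Write $\tilde M=\varprojlim M_\alpha$, with
$M_\alpha$ affine and \'etale over $M$. The idempotent given by
(\ref{chart.prop}.1) is defined on some $W\times_MM_\alpha$, where it cuts
out an open and closed subscheme $U_\alpha$. For $\beta\geq\alpha$ set
$U_\beta:=U_\alpha\times_{M_\alpha}M_\beta$. These are standard affine
schemes, \'etale over $X$, and their limit is $\tilde X$.

Since $\tilde X\to\tilde M$ is invariant, $\tilde\theta$ is a morphism over
$R\times_S\tilde M$. The schemes $s^*U_\beta$ are affine, and $t^*U_\alpha$
is locally of finite presentation over $R\times_SM_\alpha$. By
(\ref{facts}.3), the composite $s^*\tilde X\to t^*\tilde X\to t^*U_\alpha$
factors, over $R\times_SM_\alpha$, through some $s^*U_\beta$. That is,
$\tilde\theta$ is the base change of a morphism
$\theta:s^*U_\beta\to t^*U_\beta$ over $R\times_SM_\beta$. The same holds
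for $\tilde\theta^{-1}$. In the limit, these two morphisms are mutually
inverse and (\ref{equiv.defn}.1) holds. By (\ref{facts}.3) again, this is
already so for large $\beta$. Then $(U_\beta,\theta)$ is the required
space.\qed

\section{Gluing the quotients}\label{glue.sec}

The rest of the argument is formal.

\begin{lem}\label{descent.lem}
Let $\pi:X\to Y$ be a ringed quotient by a pointwise equivalence relation.
Then
\begin{enumerate}
\item $V\mapsto X\times_YV$ is an equivalence from \'etale $Y$-spaces to
equivariant \'etale $X$-spaces, and
\item $\pi$ is a geometric quotient.
\end{enumerate}
\end{lem}

Proof. We use (\ref{facts}.4). Given $(U,\theta)$, let $V\subset\pi_*U$ be
the subsheaf of sections $u$ such that $\theta(s^*u)=t^*u$. Its stalk at $y$
is the set of families $(u_x)_{x\mapsto y}$ with
$\theta_{xx'}(u_x)=u_{x'}$. The fiber over $y$ is a single class, so this
set projects bijectively onto each $U_x$. Thus $\pi^*V\to U$ is an
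equivariant isomorphism. If $U=\pi^*V'$, then the same description shows
that $V'\to V$ is an isomorphism. This proves (1).

Let $f:X\to H$ be invariant, and take an \'etale cover of $H$ by affine
schemes $H_i$. By (1), $X\times_HH_i=X\times_YY_i$ for an \'etale cover
$\{Y_i\}$ of $Y$. The invariant functions on $X\times_YY_i$ are the
functions on $Y_i$, so the projection to $H_i$ factors through a unique
$g_i:Y_i\to H_i$. If $f=g\pi$, then (1) identifies $Y\times_HH_i$ with
$Y_i$, and its projection to $H_i$ must be $g_i$. So there is at most one
such $g$. Applied over $Y_i\times_YY_j$, this uniqueness shows that the maps
$Y_i\to H_i\to H$ agree on overlaps. They glue to the required $g$.\qed

\begin{say}[Proof of (\ref{main.thm})]\label{main.pf}
By (\ref{chart.prop}) there is an equivariant \'etale surjection $U\to X$,
where $U$ is a disjoint union of equivariant standard affine schemes. By
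(\ref{affine.cor}) it has a ringed quotient $U\to V$.

Let $U_n$ be the $n$-fold fiber product of $U$ over $X$, with the diagonal
equivariant structure. Each projection makes $U_n$ an equivariant \'etale
$U$-space. So (\ref{descent.lem}.1) gives $U_n=U\times_VV_n$ with $V_n$
\'etale over $V$, and $U_n\to V_n$ is a ringed quotient by $R_{U_n}$. By
(\ref{descent.lem}.2), $V_n$ does not depend on the projection chosen, and
the projections, diagonals and permutations of the $U_n$ descend to the
$V_n$.

A class in $U_n(K)$ that lies over the class of $x$ meets $(U_x)^n$ exactly
once. Thus $V_n(K)$ is the $n$-fold fiber product of $V(K)$ over
$X(K)/{\sim}$. It follows that the unramified morphism $V_2\to V\times_SV$
is a monomorphism, and that the \'etale morphism $V_3\to V_2\times_VV_2$ is
an isomorphism. So $V_2\rightrightarrows V$ is an \'etale equivalence
relation. It defines an algebraic space $Y:=V/V_2$ with
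$Y(K)=X(K)/{\sim}$.

The two composites $U_2\rightrightarrows U\to Y$ agree, so $U\to Y$ descends
to $\pi:X\to Y$. This map is invariant, as one checks on the \'etale cover
$R_U\to R$. The equivariant morphism $U\to X\times_YV$ of \'etale $X$-spaces
is bijective on geometric points, hence an isomorphism. Therefore $\pi$
becomes the ringed quotient $U\to V$ on the \'etale cover $V\to Y$. So $\pi$
is a ringed quotient, and it is a geometric quotient by
(\ref{descent.lem}.2).\qed
\end{say}

\begin{rem}
1. If $X$ is quasi-separated, then so is $Y$. Indeed, for two of our affine
charts $U',U''$ with quotients $V',V''$, the space $V'\times_YV''$ is the
image of the quasi-compact space $U'\times_XU''$. So the theorem also holds
with the conventions of \cite{knu}.

2. For nonseparated $X$, the transitivity axiom (\ref{rel.defn}.2) cannot be
omitted. Let $X$ be the line with two origins $0_1,0_2$, and $\iota$ the
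involution that swaps them. The disjoint union of the graph of $\iota$ and
the two points $(0_i,0_i)$ is a pointwise equivalence relation. If there
were a finite, hence separated, invariant morphism $X\to Y$, then $\iota$
would be the identity, since it is so on a dense open set.
\end{rem}

\end{document}
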